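\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{teo}{Theorem}[section]
\newtheorem{lem}[teo]{Lemma}
\newtheorem{pro}[teo]{Proposition}
\newtheorem{cor}[teo]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[teo]{Remark}
\newtheorem{notas}[teo]{Notations}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\I}{\mathbb{I}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\ca}{\mathbf{a}}
\newcommand{\la}{\lambda}
\newcommand{\matpos}{\mathcal{M}_d(\C)^+}
\newcommand{\tcal}{\mathbb{T}_{\C^d}(\ca)}
\newcommand{\EOE}{\hfill$\triangle$}
\newcommand{\pausa}{\medskip\noindent}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\gen}{span}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title{Frame completions with prescribed norms:\\ a short proof that local minimizers are global}
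\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Fix a finite family $\cF_0$ in $\C^d$, and complete it with $k$ vectors of prescribed norms.
Massey, Rios and Stojanoff proved that if a completion locally minimizes the potential
$\mathrm{P}_\varphi$ of a strictly convex function $\varphi$, then it globally minimizes
$\mathrm{P}_\varphi$, and indeed every convex potential. We give a short, self-contained proof of this
theorem, for all $k$ and $d$ and with no regularity assumption on $\varphi$. The proof consists of two
explicit perturbations and one comparison of traces. It uses neither Lidskii's theorem (local or global),
nor the Schur--Horn theorem, nor any prior knowledge of the global minimizers. It also applies to real
frames, and to frame operator distances for strictly convex unitarily invariant norms.
\end{abstract}

\noindent AMS subject classification: 42C15, 15A42, 15A60.

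\noindent Keywords: frame completions, convex potentials, local minimizers, majorization.

\tableofcontents

\section{Introduction}

The stability of a finite frame $\cF$ for $\C^d$, that is, of a finite spanning family, is governed by the
spectrum of its frame operator $S_\cF$. The best case is that of a tight frame, for which $S_\cF$ is scalar.
Benedetto and Fickus \cite{BF} measured the spread of this spectrum by the frame potential $\tr S_\cF^2$,
and proved that all its local minimizers among families of unit vectors are global. Casazza, Fickus,
Kova\v{c}evi\'c, Leon and Tremain \cite{Phys} extended this to arbitrary prescribed norms. The convex
potentials $\mathrm{P}_\varphi(\cF)=\tr\varphi(S_\cF)$ were introduced in \cite{MR}, and the corresponding
result for strictly convex $\varphi$ was obtained in \cite{MRuS}.

\pausa
In the completion problem, posed in \cite{FMP} for the mean squared error, a part $\cF_0$ of the frame is
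given, and only the remaining vectors, whose norms are prescribed, may be chosen. The global minimizers
were determined in \cite{MRuS} and in \cite{FMaP}; they are the same for every strictly convex $\varphi$.
Massey, Rios and Stojanoff \cite[Theorem 4.11]{MRS} then showed that there are no other local minimizers,
and deduced a conjecture of Strawn \cite{Strawn} on the frame operator distance. Their proof starts from a
local version of Lidskii's theorem, which rests on a submersion argument and on the equality case of
Lidskii's inequality. It goes on to order the eigenvalues and the norms in blocks and to compute these
blocks with the help of feasible indexes. Finally, an induction matches the blocks with the output of the
algorithm of \cite{MRuS}. The case of fewer new vectors than dimensions needs a further reduction.

\pausa
A similar scheme was used in \cite{MRS2} for strictly convex unitarily invariant norms. Mixon, Needham,
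Shonkwiler and Villar \cite{MNSV} gave three new proofs of the Benedetto--Fickus theorem. One of them,
based on the openness of the eigensteps map, covers all convex functions of the spectrum; their setting is
that of unit norms and $\cF_0=\emptyset$. There is also a parallel literature on signature sequences for
CDMA, where the frame potential is called total squared correlation and $S_{\cF_0}$ is a noise covariance.
There, Anigstein and Anantharam \cite{AA} had proved that local minimizers are global for real vectors and
$\varphi(x)=x^2$.

\pausa
In this note we prove the full theorem of \cite{MRS} directly, without computing the optimal spectrum.
Let $S$ be the frame operator of a locally minimizing completion, and let $E\neq\C^d$ be the spectral
subspace of $S$ for the eigenvalues above some threshold. There are three steps.
\begin{enumerate}
\item Each new vector is an eigenvector of $S$ (Proposition \ref{pro eigen}).
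\item The new vectors that lie in $E$ are linearly independent, and the eigenvalues of $S_{\cF_0}$ on their
span do not exceed those on $E^\perp$ (Proposition \ref{pro inner}). One perturbation proves both facts,
because a failure of the second lets us split off from $S_{\cF_0}$ an auxiliary vector that creates a
linear dependence.
\item Consequently, the frame operator of any other completion has, on a suitable subspace of dimension
$\dim E$, at least the trace that $S$ has on $E$. This gives the theorem (Theorem \ref{teo main}).
\end{enumerate}

\noindent
The facts in steps 1 and 2 are part of the structure found in \cite{MRS}, and we prove them anew. The
perturbation in step 1 is a step of inverse iteration. It is the MMSE update of Ulukus and Yates \cite{UY},
whose descent properties are studied in \cite{UY,AA}. In step 2, the idea of tilting a dependent family
towards a lower eigenspace comes from \cite{BF,Phys} and is also used in \cite{MRuS,MRS}, and the idea of
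moving $S_{\cF_0}$ in its unitary orbit appears in the appendix of \cite{MRS}. Step 3 is in the spirit of
Ky Fan's maximum principle. What we believe to be new is the auxiliary vector, the choice of angles that
removes all error terms from the tilt, and the observation that step 2 already certifies global optimality.

\pausa
Section \ref{sec prelim} fixes the notation and gives a criterion for a perturbation to lower a potential.
Steps 1 and 2 are carried out in Section \ref{sec local}, and step 3 in Section \ref{sec global}. In
Section \ref{sec app} we derive Strawn's conjecture and its extension from \cite{MRS2}.

\section{Preliminaries}\label{sec prelim}

\subsection{Tools from matrix analysis}

{\bf Notations and terminology}. We write $\I_k=\{1,\dots,k\}$ and $x^+=\max\{x,0\}$, and $\matpos$ stands
for the positive semidefinite $d\times d$ matrices. For a selfadjoint matrix $X$, the set $\sigma(X)$ is its
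spectrum and $\la(X)$ is the list of its eigenvalues in non-increasing order. The matrices $\psi(X)$ and
$X^+$ are defined by functional calculus. For $x,y\in\C^d$ we put $x\otimes y=xy^*$. Convex functions are
real valued and defined on $\R_{\geq0}$.

\pausa
For $x,y\in\R^d$ with equal sums, the majorization $x\prec y$ means that, for each $j$, the sum of the $j$
largest entries of $x$ is at most the corresponding sum for $y$. If the entries are non-negative, it is
classical \cite[Chapter 4]{MOA} that each of the following is equivalent to $x\prec y$:
\begin{enumerate}
\item[(M1)] $\sum_j(x_j-\tau)^+\leq\sum_j(y_j-\tau)^+$ for all $\tau\in\R$;
\item[(M2)] $\sum_j\psi(x_j)\leq\sum_j\psi(y_j)$ for all convex $\psi$;
\item[(M3)] $x$ is a convex combination of permutations of $y$.
\end{enumerate}
To show that local minimizers are global we need only (M1)$\Rightarrow$(M2). This implication holds
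because, on a finite set, a convex function agrees with its piecewise linear interpolant, which is an affine
function plus a non-negative combination of functions $(\,\cdot-\tau)^+$.

\pausa
The next lemma combines the familiar single crossing test for majorization with Jensen's inequality. It is
the reason why we never need to differentiate a potential.

\begin{lem}\label{lem descent}
Let $S,S'\in\matpos$ have the same trace and let $\tau>0$. Suppose that there is an orthonormal basis
$\{e_j\}_{j\in\I_d}$ such that
\begin{equation}\label{eq sign}
S'e_j=s_j\,e_j\quad\text{and}\quad (s_j-\tau)\,\langle (S-S')e_j,e_j\rangle\geq0
\quad\text{for } j\in\I_d\,.
\end{equation}
Then $\tr\psi(S')\leq\tr\psi(S)$ for every convex $\psi$. The inequality is strict if $\psi$ is strictly
convex and $S'\neq S$.
\end{lem}

\begin{proof}
Subtracting from $\psi$ a supporting line at $\tau$ changes both traces by the same amount. So we may assume
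that $\psi$ is non-increasing on $[0,\tau]$ and non-decreasing on $[\tau,\infty)$. By Eq.~\eqref{eq sign},
$s_j$ lies between $\tau$ and $\langle Se_j,e_j\rangle$. This and Jensen's inequality give
\[
\psi(s_j)\leq\psi(\langle Se_j,e_j\rangle)\leq\langle\psi(S)e_j,e_j\rangle\,,
\]
and we sum over $j$. If $\psi$ is strictly convex, equality on the left forces
$s_j=\langle Se_j,e_j\rangle$, and equality on the right forces $e_j$ to be an eigenvector of $S$. If both
hold for all $j$, then $S=S'$.
\end{proof}

\subsection{Completions and their potentials}

The frame operator of a finite family $\cF=\{f_i\}$ in $\C^d$ is $S_\cF=\sum_i f_i\otimes f_i\in\matpos$.
From now on we fix a finite family $\cF_0$, possibly empty, and $\ca=(a_i)_{i\in\I_k}\in\R_{>0}^k$. The
completions of $\cF_0$ are the families $(\cF_0,\cG)$, where $\cG$ ranges over the product of spheres
\[
\tcal=\big\{\,\{g_i\}_{i\in\I_k}\in(\C^d)^k:\ \|g_i\|^2=a_i\ \text{ for } i\in\I_k\,\big\}\,,
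\]
with the distance $\max_i\|g_i-\tilde g_i\|$. For a convex function $\psi$, the potential of a completion is
\[
\Psi_\psi(\cG)=\mathrm{P}_\psi(\cF_0,\cG)=\tr\psi(S_{\cF_0}+S_\cG)\,.
\]
All the matrices $S_{\cF_0}+S_\cG$ have the same trace, namely $\tr S_{\cF_0}+\sum_i a_i$.

\section{Local minima of strictly convex potentials}\label{sec local}

\begin{notas}\label{not 1}
Let $\varphi$ be strictly convex, and let $\cG_0=\{g_i\}_{i\in\I_k}$ be a local minimizer of $\Psi_\varphi$
in $\tcal$. We write $A=S_{\cF_0}$, $B=S_{\cG_0}$ and $S=A+B$. \EOE
\end{notas}

\subsection{The new vectors are eigenvectors}

\begin{pro}\label{pro eigen}
With Notations \ref{not 1}, every $g_i$ is an eigenvector of $S$.
\end{pro}

\begin{proof}
Put $g=g_i$, $a=a_i$ and $C=S-g\otimes g\in\matpos$. For $r>a$, replace $g$ by
\[
g'=\kappa\,(C+rI)^{-1}g\,,
\]
where $\kappa>0$ is chosen so that $\|g'\|^2=a$. Then $\kappa\geq r$, because $\|(C+rI)^{-1}\|\leq1/r$, and
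$g'\to g$ as $r\to\infty$. The new frame operator $S'=C+g'\otimes g'$ satisfies $S'g'=Cg'+a\,g'$, so
\begin{equation}\label{eq inverse}
\kappa\,g=\big(S'+(r-a)I\big)\,g'\,.
\end{equation}
Hence, whenever $S'e=s\,e$ with $\|e\|=1$,
\[
\langle(S-S')e,e\rangle=|\langle g,e\rangle|^2-|\langle g',e\rangle|^2
=\Big[\Big(\frac{s+r-a}{\kappa}\Big)^2-1\Big]\,|\langle g',e\rangle|^2\,.
\]
Since $s+r-a>0$, the bracket has the sign of $s-\tau$, where $\tau=\kappa-r+a>0$. Thus Lemma
\ref{lem descent} applies, and local minimality forces $S'=S$ for large $r$. Then
$g'\otimes g'=g\otimes g$, so $g'$ is a multiple of $g$, and Eq.~\eqref{eq inverse} shows that $g$ is an
eigenvector of $S$.
\end{proof}

\subsection{Structure above a threshold}

\begin{notas}\label{not 2}
Keep Notations \ref{not 1}, and fix $\tau\notin\sigma(S)$ with $\tau>\min\sigma(S)$. In particular $\tau>0$.
\begin{enumerate}
\item Let $E$ be the span of the eigenvectors of $S$ with eigenvalue greater than $\tau$. Then
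$E^\perp\neq\{0\}$ and, by Proposition \ref{pro eigen}, each $g_i$ lies in $E$ or in $E^\perp$.
\item Let $J=\{i\in\I_k: g_i\in E\}$, $W=\gen\{g_i:i\in J\}$ and $V=E\cap W^\perp$. Both $E$ and $W$ are
spanned by eigenvectors of $S$, and $B(E)\subseteq W\subseteq E$. So both are invariant under the
selfadjoint matrix $A=S-B$, and hence so is each summand of
\begin{equation}\label{eq decomp}
\C^d=V\oplus W\oplus E^\perp\,.
\end{equation}
\item Let $\ell$ be the smallest eigenvalue of $A|_{E^\perp}$, and let $v\in E^\perp$ be a unit vector with
$Av=\ell\,v$. \EOE
\end{enumerate}
\end{notas}

\begin{pro}\label{pro inner}
With Notations \ref{not 2}:
\begin{enumerate}
\item the family $\{g_i\}_{i\in J}$ is linearly independent;
\item every eigenvalue of $A|_W$ is at most $\ell$.
\end{enumerate}
\end{pro}

\begin{proof}
If item 1 fails, put $K=J$. If only item 2 fails, then $A|_W$ has an eigenvalue $\alpha>\ell$. In that case
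choose an auxiliary vector
\[
g_0\in W\quad\text{with}\quad Ag_0=\alpha\,g_0\quad\text{and}\quad\|g_0\|^2=\alpha-\ell\,,
\]
and put $K=J\cup\{0\}$. Either way, $\{g_i\}_{i\in K}$ is a linearly dependent family of non-zero vectors in
$E$. We shall reach a contradiction by tilting it towards $v$.

\pausa
{\it The tilt.} Write a non-trivial linear relation in the form
$\sum_{i\in K}z_i\,\overline{\omega_i}\,\|g_i\|\,g_i=0$, with $z_i\geq0$ and $|\omega_i|=1$, and put
$v_i=\omega_i\|g_i\|\,v$. Then
\[
v_i\perp g_i\,,\qquad\|v_i\|=\|g_i\|\qquad\text{and}\qquad\sum_{i\in K}z_i\ g_i\otimes v_i=0\,.
\]
For small $t>0$ and $i\in K$, let
\[
\theta_i=\tfrac12\arcsin(2tz_i)\qquad\text{and}\qquad g_i'=\cos\theta_i\ g_i+\sin\theta_i\ v_i\,.
\]
Then $\|g_i'\|=\|g_i\|$ and, since $\cos\theta_i\sin\theta_i=tz_i$,
\[
g_i'\otimes g_i'-g_i\otimes g_i=\sin^2\theta_i\,(v_i\otimes v_i-g_i\otimes g_i)
+tz_i\,(g_i\otimes v_i+v_i\otimes g_i)\,.
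\]
The mixed terms cancel when we sum over $K$. With $M=\sum_{i\in K}\sin^2\theta_i\ g_i\otimes g_i$ we get
\begin{equation}\label{eq tilt}
S':=S+\sum_{i\in K}(g_i'\otimes g_i'-g_i\otimes g_i)=S-M+(\tr M)\ v\otimes v\,.
\end{equation}

\pausa
{\it The spectrum of $S'$ is that of a nearby completion.} Put $g_i'=g_i$ for $i\in\I_k\setminus J$. If
$0\notin K$, let $U=I$. If $0\in K$, let $U$ be the unitary that rotates the plane $\gen\{g_0,v_0\}$ by the
angle $\theta_0$, so that $Ug_0=g_0'$, and is the identity on its orthogonal complement. By the choice of
$\|g_0\|$, the matrix $A-g_0\otimes g_0$ acts on this plane as the scalar $\ell$. It therefore commutes with
$U$, which gives
\[
UAU^*=A-g_0\otimes g_0+g_0'\otimes g_0'\,.
\]
So in both cases
\[
S'=UAU^*+\sum_{i\in\I_k}g_i'\otimes g_i'=U\,(A+S_{\cG(t)})\,U^*\,,
\quad\text{where}\quad\cG(t)=\{U^*g_i'\}_{i\in\I_k}\in\tcal\,.
\]
Thus $S'\in\matpos$ and $\Psi_\varphi(\cG(t))=\tr\varphi(S')$. Moreover $\cG(t)\to\cG_0$ as $t\to0$.

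\pausa
{\it The potential decreases.} The matrix $M$ is positive semidefinite and non-zero, with range in $E$. By
Eq.~\eqref{eq tilt}, $S'\neq S$, the subspaces $E$ and $E^\perp$ are invariant under $S'$, and
\[
S-S'\geq0\ \text{ on } E\,,\qquad S-S'\leq0\ \text{ on } E^\perp\,.
\]
For small $t$, the eigenvalues of $S'$ are still greater than $\tau$ on $E$ and smaller than $\tau$ on
$E^\perp$. So Eq.~\eqref{eq sign} holds for an orthonormal eigenbasis of $S'$ adapted to $E\oplus E^\perp$.
Lemma \ref{lem descent} gives $\Psi_\varphi(\cG(t))<\Psi_\varphi(\cG_0)$ for all small $t>0$, which is
impossible at a local minimizer.
\end{proof}

\section{From local minima to global minima}\label{sec global}

We can now prove the theorem of Massey, Rios and Stojanoff.

\begin{teo}\label{teo main}
Let $\cF_0$ be a finite family in $\C^d$, let $\ca\in\R_{>0}^k$, and let $\varphi:\R_{\geq0}\to\R$ be
strictly convex. If $\cG_0$ is a local minimizer of $\Psi_\varphi$ in $\tcal$, then
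\begin{equation}\label{eq main}
\la(S_{\cF_0}+S_{\cG_0})\prec\la(S_{\cF_0}+S_\cG)\quad\text{for every }\cG\in\tcal\,.
\end{equation}
Hence $\cG_0$ is a global minimizer of $\Psi_\varphi$, and of $\Psi_\psi$ for every convex $\psi$.
\end{teo}

\begin{proof}
We use Notations \ref{not 1}. Let $\cG=\{\tilde g_i\}_{i\in\I_k}\in\tcal$ and $\tilde S=A+S_\cG$. Since
$\tr S=\tr\tilde S$, it suffices to verify (M1), that is,
\begin{equation}\label{eq goal}
\tr(S-\tau I)^+\leq\tr(\tilde S-\tau I)^+\quad\text{for }\tau\in\R\,.
\end{equation}
By continuity we may assume that $\tau\notin\sigma(S)$. If $\tau<\min\sigma(S)$, the left side equals
$\tr(S-\tau I)=\tr(\tilde S-\tau I)$, and the inequality is clear. Otherwise we are in the setting of
Notations \ref{not 2}.

\pausa
By item 1 of Proposition \ref{pro inner}, $\dim E=\dim V+|J|$. So there is a subspace of dimension $\dim E$
that contains $V$ and all the $\tilde g_i$ with $i\in J$. Let $Q$ be the orthogonal projection onto it, and
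let $P$ be the orthogonal projection onto $E$. Then
\begin{equation}\label{eq B}
\tr(QS_\cG)=\sum_{i\in\I_k}\|Q\tilde g_i\|^2\geq\sum_{i\in J}a_i=\sum_{i\in\I_k}\|Pg_i\|^2=\tr(PB)\,.
\end{equation}
Next take an orthonormal basis $\{u_j\}_{j\in\I_d}$ adapted to Eq.~\eqref{eq decomp}, with
$Au_j=\alpha_ju_j$. As $\tr Q=\tr P$,
\begin{equation}\label{eq A}
\tr(QA)-\tr(PA)=\sum_{j\in\I_d}(\alpha_j-\ell)\,\big(\|Qu_j\|^2-\|Pu_j\|^2\big)\geq0\,.
\end{equation}
Indeed, each term is non-negative:
\begin{itemize}
\item if $u_j\in V$, then $Qu_j=Pu_j=u_j$;
\item if $u_j\in W$, then $\|Pu_j\|=1$, and $\alpha_j\leq\ell$ by item 2 of Proposition \ref{pro inner};
\item if $u_j\in E^\perp$, then $Pu_j=0$, and $\alpha_j\geq\ell$ by the definition of $\ell$.
\end{itemize}
Adding Eqs.~\eqref{eq B} and \eqref{eq A} gives $\tr(PS)\leq\tr(Q\tilde S)$. Therefore
\[
\tr(S-\tau I)^+=\tr\big(P(S-\tau I)\big)\leq\tr\big(Q(\tilde S-\tau I)\big)
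\leq\tr\big(Q(\tilde S-\tau I)^+\big)\leq\tr(\tilde S-\tau I)^+\,,
\]
which is Eq.~\eqref{eq goal}.
\end{proof}

\begin{rem}\label{rem more}
The proof gives somewhat more.
\begin{enumerate}
\item The frame potential attains its minimum on the compact set $\tcal$. So we recover the existence of a
completion that minimizes all convex potentials at once \cite{MRuS,FMaP}, which is an input to the proof in
\cite{MRS}.
\item Everything holds with $\R^d$ in place of $\C^d$. In that case $\omega_i=\pm1$ and $U$ is orthogonal.
\item Let $f$ be strictly Schur-convex, meaning that $f(x)<f(y)$ whenever $x\prec y$ and $x$ is not a
permutation of $y$. Then Eq.~\eqref{eq main} also holds for every local minimizer $\cG_0$ of
$\cG\mapsto f(\la(S_{\cF_0}+S_\cG))$. Indeed, local minimality was used only in Propositions
\ref{pro eigen} and \ref{pro inner}, and only to exclude nearby completions having the spectrum of a matrix
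$S'\neq S$ that satisfies the hypotheses of Lemma \ref{lem descent}. For such a matrix, the lemma and (M2)
give $\la(S')\prec\la(S)$ and $\la(S')\neq\la(S)$, so that $f(\la(S'))<f(\la(S))$. Here $f$ need only be
defined near $\la(S)$. This covers the mean squared error $\tr S_\cF^{-1}$ on the completions that are
frames. \EOE
\end{enumerate}
\end{rem}

\section{An application: frame operator distances}\label{sec app}

A norm $N$ on the $d\times d$ matrices is unitarily invariant if $N(U_1XU_2)=N(X)$ for all unitaries
$U_1,U_2$, and strictly convex if its unit sphere contains no segment. For the Frobenius norm, the next
result is the general form of Strawn's conjecture \cite{Strawn} proved in \cite{MRS}. For the other norms it
is due to \cite{MRS2}, where it required a separate proof.

\begin{cor}
Let $S_0\in\matpos$, let $\ca\in\R_{>0}^k$, and let $N$ be a strictly convex unitarily invariant norm. Then
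every local minimizer of $\Theta(\cG)=N(S_0-S_\cG)$ in $\tcal$ is a global minimizer.
\end{cor}

\begin{proof}
As in \cite{MRS}, let $c=\|S_0\|$ and choose $\cF_0$ with $S_{\cF_0}=cI-S_0$. Then
\[
\Theta(\cG)=f(\la(S_{\cF_0}+S_\cG))\,,\quad\text{where}\quad f(x)=N(cI-\diag x)\,.
\]
Suppose that $x\prec y$ and that $x$ is not a permutation of $y$. By (M3), $cI-\diag x$ is a convex
combination, with positive weights, of two or more distinct matrices of norm $f(y)$. Strict convexity gives
$f(x)<f(y)$, so $f$ is strictly Schur-convex. By item 3 of Remark \ref{rem more}, a local minimizer $\cG_0$
of $\Theta$ satisfies Eq.~\eqref{eq main}. Hence $\Theta(\cG_0)\leq\Theta(\cG)$ for all $\cG\in\tcal$.
\end{proof}

\end{document}
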